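\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The analytic Bergman kernel by integration by parts]{The Bergman kernel of an analytic K\"ahler potential by division and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Rouby--Sj\"ostrand--V\~u Ng\d{o}c and Deleporte that, where the K\"ahler potential is real analytic, the Bergman kernel is described by an analytic symbol up to an exponentially small error. Starting from the reproducing formula of Berman--Berndtsson--Sj\"ostrand, we obtain both the coefficients and the remainder by iterating a single operator, which consists of a divided difference followed by one derivative. The maximum principle and Cauchy's inequality then give the factorial bound. Apart from basic complex analysis, the only result used without proof is H\"ormander's $L^2$ estimate.
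\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex manifold $M$ of dimension $n$, carrying a holomorphic line bundle $L$ with a smooth Hermitian metric $h$ of positive curvature. Fix $p\in M$ and a holomorphic frame $e_L$ over a neighborhood $V$ of $p$. The local K\"ahler potential $\phi$ is defined by $|e_L|_h^2=e^{-\phi}$, and the K\"ahler form is $\omega=\frac{\sqrt{-1}}{2}\partial\dbar\phi$. The metric $h^k$ and the volume form $dV=\omega^n/n!$ give an inner product $(\cdot,\cdot)$ and a norm $\|\cdot\|$ on sections of $L^k$. We write $\Pi_k$ for the orthogonal projection onto the space $H^0(M,L^k)$ of holomorphic sections, and $K_k$ for its kernel, the \emph{Bergman kernel}. Using $e_L$, we treat sections as functions on $V$ and $K_k(x,y)$ as a function on $V\times V$.

By the work of Zelditch \cite{Ze} and Catlin \cite{Ca}, there is an expansion
\begin{equation}\label{ZC}
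K_k(x,x)e^{-k\phi(x)}\sim\Big(\frac k\pi\Big)^n\sum_{m=0}^\infty\frac{b_m(x,\bar x)}{k^m},\qquad k\to\infty .
\end{equation}
If $\phi$ is real analytic, it has a \emph{polarization}, namely the holomorphic function $\psi(x,z)$ with $\psi(x,\bar x)=\phi(x)$. Zelditch conjectured that \eqref{ZC} then extends to a fixed neighborhood of the diagonal, with phase $\psi$ and an exponentially small error. This was established by Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and by Deleporte \cite{Del}. The purpose of this note is to give a simpler proof. We state the result in the three forms found in Hezari--Xu \cite{HX}. A series $\sum b_mk^{-m}$ is called an \emph{analytic symbol} if the $b_m$ are holomorphic on a common domain and satisfy $|b_m|\le A^{m+1}m!$ there for some constant $A$.

\begin{thm}\label{Main}
Suppose that $\phi$ is real analytic in $V$. Then there are a neighborhood $U\subset V$ of $p$, an analytic symbol $\sum b_m(x,\bar y)k^{-m}$ defined for $x,y\in U$, and constants $C,\delta>0$ such that
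\[
K_k(x,y)=\Big(\frac k\pi\Big)^ne^{k\psi(x,\bar y)}\Bigg(1+\sum_{m=1}^{[k/C]}\frac{b_m(x,\bar y)}{k^m}\Bigg)+e^{k\frac{\phi(x)+\phi(y)}2}e^{-\delta k}O(1),
\]
uniformly in $x,y\in U$ and $k\ge1$.
\end{thm}

Close to the diagonal the series may be cut off at any order.

\begin{thm}\label{Complete}
In the same setting there are constants $C',\delta'>0$ such that, for all integers $k,N\ge1$ and all $x,y\in U$ at Riemannian distance $d(x,y)\le\delta'$,
\[
K_k(x,y)=\Big(\frac k\pi\Big)^ne^{k\psi(x,\bar y)}\Bigg(1+\sum_{m=1}^{N-1}\frac{b_m(x,\bar y)}{k^m}+\mathcal R_N(x,\bar y,k)\Bigg),\qquad |\mathcal R_N|\le\frac{(C')^NN!}{k^N}.
\]
\end{thm}

In particular the $b_m$ are the holomorphic extensions of the coefficients in \eqref{ZC}, which yields the third form.

\begin{thm}\label{Coefficients}
Suppose that $\phi$ is real analytic in $V$. Then there are a neighborhood $U$ of $p$ and a constant $A$ such that every coefficient in \eqref{ZC} has a holomorphic extension satisfying
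\[
|b_m(x,\bar y)|\le A^{m+1}m!,\qquad x,y\in U .
\]
\end{thm}

The earlier proofs are of two kinds. In \cite{RSV}, and in the shorter argument of Deleporte, Hitrik and Sj\"ostrand \cite{DHS}, the symbol is found by inverting an elliptic analytic Fourier integral operator within the calculus of \cite{Sj}. Deleporte \cite{Del}, Charles \cite{Cha} and Hezari--Xu \cite{HX} estimate the $b_m$ from relations supplied by the stationary phase method, in which $b_m$ is tied to all its predecessors by differential operators of growing order. The remainder then needs a separate argument, which in the case of \cite{HX} is taken from Hezari--Lu--Xu \cite{HLX}.

Our proof uses neither that calculus nor the stationary phase expansion, and it does not assume \eqref{ZC}. We keep one extra variable and work with amplitudes $a(x,y,z)$. The recursion then has a single term:
\[
a_{m+1}=\frac1v\Div_z\big(v\,G^{-1}Qa_m\big),\qquad b_m(x,z)=a_m(x,x,z).
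\]
Here the function $v$ and the matrix $G$ are fixed, and $Q$ is a divided difference in $y$ based at $x$. The main observation is that $Q$ should not be estimated as a derivative. If $y$ ranges over a larger polydisc than $x$, the maximum principle bounds $Q$ with no shrinking of the domain. Thus $m$ steps cost only $m$ derivatives, which accounts for the factor $m!$. The remainder after $N$ terms is given by the next amplitude $a_{N+1}$ and by cut-off terms, so the same estimate controls it.

The framework is that of Berman, Berndtsson and Sj\"ostrand \cite{BBS}. We owe to them Proposition~\ref{Reproducing}, the idea of changing the amplitude by a divergence, and the passage from local to global kernels; we include proofs of all that we use. The closest relatives of our recursion are the transport equations in the last section of \cite{HLX}, which are also derived from \cite{BBS}, and for which the bound reported there is $C^mm!^2$. Alternating division with integration by parts is an old device in the asymptotics of integrals, see for instance \cite{Bl}. Cauchy estimates on nested domains are standard for analytic symbols \cite{Sj}, and were applied to this problem in \cite{Cha}. What we add is the form of the recursion in Section~\ref{SecRecursion} and its estimate in Lemma~\ref{Estimate}.

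Among related works, one-variable versions of the construction of \cite{BBS} appear in \cite{HH,Kim}, the method of \cite{DHS} is adapted to smooth and Gevrey weights in \cite{HS,XX}, and the analytic Szeg\H{o} kernel is treated in \cite{Del2}. For general background we refer to \cite{MM}.

\section{A local reproducing formula}\label{SecLocal}

Let $P_r=\{x\in\mathbb C^n:\max_i|x_i|<r\}$, let $d\lambda$ be Lebesgue measure, and write $\xi\cdot\eta=\sum\xi_i\eta_i$. Take holomorphic coordinates centered at $p$. The matrix $\psi_{xz}=(\partial_{x_i}\partial_{z_j}\psi)$ is positive definite at the origin. After dilating the coordinates, we may therefore assume that $\overline{P_4}\subset V$, that $\psi$ is holomorphic near $\overline{P_4}\times\overline{P_4}$, and that on this set
\begin{equation}\label{positive}
\Real\big(\xi\cdot\psi_{xz}\,\bar\xi\,\big)\ge2c|\xi|^2,\qquad\xi\in\mathbb C^n,
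\end{equation}
for some $c>0$. All three theorems will be proved with $U=P_1$.

Since $\psi(y,\bar x)=\overline{\psi(x,\bar y)}$, Calabi's diastasis $D(x,y)=\phi(x)+\phi(y)-\psi(x,\bar y)-\psi(y,\bar x)$ is real. For $x,y\in P_4$ and $\xi=y-x$ we have
\begin{equation}\label{diastasis}
D(x,y)=\int_0^1\!\!\int_0^1\xi\cdot\psi_{xz}(x+s\xi,\bar x+t\bar\xi)\,\bar\xi\;ds\,dt\ \ge\ 2c|x-y|^2 .
\end{equation}
As in \cite{BBS}, put
\[
\theta(x,y,z)=\int_0^1\psi_x(x+s(y-x),z)\,ds,\qquad G(x,y,z)=(\partial_{z_j}\theta_i)_{i,j},\qquad v(y,z)=\det\psi_{xz}(y,z),
\]
where $\psi_x$ is the gradient in the first $n$ variables. The matrix $G$ is an average of values of $\psi_{xz}$, so it too satisfies \eqref{positive}. Hence $G$, $G^{-1}$, $v$ and $1/v$ are holomorphic and bounded for $x,y,z\in P_4$. Moreover,
\begin{equation}\label{theta}
\psi(y,z)-\psi(x,z)=(y-x)\cdot\theta,\qquad G(x,x,z)=\psi_{xz}(x,z),\qquad dV_y=v(y,\bar y)\,d\lambda(y).
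\end{equation}

Fix a real function $\chi\in C_c^\infty(P_3)$ equal to $1$ on $P_2$. The notation $\lesssim$ hides a constant that depends only on $(L,h)$, the frame, the coordinates and $\chi$. Let
\[
E(x,y,z)=e^{k(\psi(x,z)-\psi(y,z))}=e^{-k(y-x)\cdot\theta}.
\]
From now on $x\in P_1$ and $u\in H^0(M,L^k)$. \emph{Integrals against $d\lambda$ are taken in $y$, with $z=\bar y$ in the integrand.} For a function $a(x,y,z)$ we set
\[
I[a]=\Big(\frac k\pi\Big)^n\int\chi\,u\,E\,a\,v\,d\lambda .
\]
We have $|E(x,y,\bar y)|=e^{k(\phi(x)-\phi(y)-D(x,y))/2}$, and $D(x,y)\ge2c$ for $y\in P_3\setminus P_2$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_{P_3}|uE|\,d\lambda\lesssim e^{k\phi(x)/2}\|u\|,\qquad
\int_{P_3\setminus P_2}|uE|\,d\lambda\lesssim e^{-ck}e^{k\phi(x)/2}\|u\| .
\end{equation}

The next statement is a case of \cite[Proposition 2.1]{BBS}, and its proof is a variant of the deformation used there.

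\begin{prop}\label{Reproducing}
Let $a_0=(\det G)/v$. Then $|u(x)-I[a_0]|\lesssim k^ne^{-ck}e^{k\phi(x)/2}\|u\|$.
\end{prop}

\begin{proof}
Fix $k$, $x$ and $u$. Regard $D=D(x,y)$ and $G=G(x,y,\bar y)$ as functions of $y$, and let
\[
\eta=\theta(x,y,\bar y)-\theta(x,y,\bar x),\qquad X=(\det G)\,G^{-1}\eta .
\]
Then $D=(y-x)\cdot\eta$ by \eqref{theta}, and $\partial_{\bar y_j}\eta_i=G_{ij}$. Therefore
\[
\sum_jX_j\,\partial_{\bar y_j}D=(y-x)\cdot GX=D\det G,\qquad\sum_j\partial_{\bar y_j}X_j=n\det G .
\]
The second formula is, by Cramer's rule, the identity $\dbar\big(\sum_i(-1)^{i-1}\eta_i\bigwedge_{l\ne i}\dbar\eta_l\big)=n\bigwedge_l\dbar\eta_l$ written in coordinates. Together they give
\begin{equation}\label{deformation}
\partial_t\big(t^ne^{-tD}\big)\det G=t^{n-1}\sum_j\partial_{\bar y_j}\big(e^{-tD}X_j\big).
\end{equation}

The holomorphic function $f(y)=u(y)e^{k(\phi(x)-\psi(y,\bar x))}$ satisfies $f(x)=u(x)$ and $fe^{-kD}=uE$. Consider
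\[
J(t)=\Big(\frac t\pi\Big)^n\int\chi f\,e^{-tD}\det G\,d\lambda,\qquad t\ge k,
\]
so that $J(k)=I[a_0]$. Substituting $y=x+\xi/\sqrt t$ and using \eqref{diastasis}, we find by dominated convergence that
\[
\lim_{t\to\infty}J(t)=f(x)\,\frac{\det\psi_{xz}(x,\bar x)}{\pi^n}\int_{\mathbb C^n}e^{-\xi\cdot\psi_{xz}(x,\bar x)\bar\xi}\,d\lambda(\xi)=u(x).
\]
Now insert \eqref{deformation} into $J'(t)$ and integrate by parts. As $f$ is holomorphic, the derivative falls only on $\chi$, and so
\[
|J'(t)|\lesssim t^{n-1}\int_{P_3\setminus P_2}|f|e^{-tD}\,d\lambda\le t^{n-1}e^{-2c(t-k)}\int_{P_3\setminus P_2}|uE|\,d\lambda .
\]
Integrating over $t\ge k$ and applying \eqref{CS} finishes the proof.
\end{proof}

\section{A one-term recursive formula}\label{SecRecursion}

The Bergman kernel is antiholomorphic in $y$, so we wish to replace $a_0(x,y,z)$ by a function of $(x,z)$ alone. By an \emph{amplitude} we mean a holomorphic function $a(x,y,z)$ on $P_1\times P_3\times P_4$. Let $y^{(i)}=(x_1,\dots,x_i,y_{i+1},\dots,y_n)$, so that $y^{(0)}=y$ and $y^{(n)}=x$, and define $Qa=(Q_1a,\dots,Q_na)$ by
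\[
Q_ia(x,y,z)=\frac{a(x,y^{(i-1)},z)-a(x,y^{(i)},z)}{y_i-x_i}.
\]
The numerator vanishes when $y_i=x_i$, so $Q_ia$ is again an amplitude. Summing over $i$ gives
\begin{equation}\label{division}
a(x,y,z)-a(x,x,z)=(y-x)\cdot Qa .
\end{equation}
Write $\Div_zW=\sum_j\partial_{z_j}W^j$ for a vector $W=(W^1,\dots,W^n)$. Starting from $a_0=(\det G)/v$, we define for $m\ge0$
\begin{equation}\label{recursion}
W_m=v\,G^{-1}Qa_m,\qquad a_{m+1}=\frac1v\Div_zW_m,\qquad b_m(x,z)=a_m(x,x,z).
\end{equation}
From here on $b_m$ has this meaning; we shall see in Section~\ref{SecLast} that it agrees with \eqref{ZC}. By \eqref{theta}, $b_0=1$. Put $B^{(N)}=\sum_{m=0}^Nb_mk^{-m}$.

\begin{prop}\label{Identity}
For every $N\ge0$,
\[
I[a_0]-I[B^{(N)}]=\frac{I[a_{N+1}]}{k^{N+1}}+\Big(\frac k\pi\Big)^n\sum_{m=0}^N\frac1{k^{m+1}}\int uE\;W_m\cdot\partial_{\bar y}\chi\;d\lambda .
\]
\end{prop}

\begin{proof}
Since $\partial_{z_j}E=-kE\sum_i(y_i-x_i)G_{ij}$, equations \eqref{recursion} and \eqref{division} give
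\[
\Div_z(EW_m)=Ev\,a_{m+1}-kE\,(y-x)\cdot GW_m=Ev\,\big(a_{m+1}-ka_m+kb_m\big).
\]
After division by $k^{m+1}$, the sum over $m$ telescopes:
\[
\sum_{m=0}^N\frac{\Div_z(EW_m)}{k^{m+1}}=Ev\,\Big(\frac{a_{N+1}}{k^{N+1}}-a_0+B^{(N)}\Big).
\]
Set $z=\bar y$, which turns $\partial_{z_j}$ into $\partial_{\bar y_j}$. Then multiply by $(k/\pi)^n\chi u$ and integrate by parts on the left, using $\dbar u=0$.
\end{proof}

\begin{rmk}
For the Fubini--Study metric on $\mathbb{CP}^1$ we have $\psi=\log(1+xz)$, and \eqref{recursion} gives
\[
a_0=\frac{1+yz}{1+xz},\qquad W_0=\frac z{1+yz},\qquad a_1=1,\qquad a_2=0 .
\]
This recovers the familiar kernel $\frac{k+1}\pi(1+x\bar y)^k$.
\end{rmk}

\section{Estimates on the coefficients and the remainder}

For $3\le s\le4$, let $\|a\|_s$ be the supremum of $|a|$ over $P_1\times P_3\times P_s$. Only the domain of $z$ varies with $s$.

\begin{lemma}\label{Estimate}
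There is a constant $A\ge1$ such that, for all $m\ge0$,
\[
\|W_m\|_3\lesssim\|a_m\|_3\le A^{m+1}m! .
\]
In particular, $|b_m|\le A^{m+1}m!$ on $P_1\times P_3$.
\end{lemma}

\begin{proof}
Fix all variables except $y_i$, and let $1<r<3$. On the circle $|y_i|=r$ we have $|Q_ia|\le2\|a\|_s/(r-1)$, because $|x_i|<1$. By the maximum principle the same bound holds inside the circle. Letting $r\to3$, we obtain
\[
\|Q_ia\|_s\le\|a\|_s .
\]
Hence $\|W_m\|_s\lesssim\|a_m\|_s$. Cauchy's inequality in $z$ now gives a constant $C_0$, independent of $m$, $s$ and $t$, with
\[
\|a_{m+1}\|_s\le\frac{C_0}{t-s}\,\|a_m\|_t,\qquad3\le s<t\le4 .
\]
For $m\ge1$, passing from radius $4$ to radius $3$ in $m$ equal steps yields
\[
\|a_m\|_3\le(C_0m)^m\|a_0\|_4\le(eC_0)^m\,m!\,\|a_0\|_4 .
\]
We take $A=\max\{1,eC_0,\|a_0\|_4\}$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We need H\"ormander's estimate in the following standard form: there is $k_0$ such that every smooth section $\sigma$ of $L^k$ with $k\ge k_0$ satisfies
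\begin{equation}\label{Hormander}
\|\sigma-\Pi_k\sigma\|\lesssim\|\dbar\sigma\| .
\end{equation}
This is the $L^2$ existence theorem for $\dbar$ (\cite{Ho}, \cite[Chapter VIII, \S6]{Dem}), applied to $(n,1)$-forms with values in $L^k\otimes\Lambda^nT^{1,0}M$, whose curvature exceeds $\omega$ for large $k$. The finitely many $k<k_0$ affect only the constant in $O(1)$, so we assume $k\ge k_0$.

By Lemma~\ref{Estimate}, $\sum b_mk^{-m}$ is an analytic symbol. Set
\[
C=2A,\qquad N=[k/C],\qquad 2\delta=\min\Big\{c,\frac{\log2}C\Big\},\qquad\varepsilon=k^ne^{-2\delta k}e^{k\phi(x)/2}.
\]
Since $m!\le m^m$ and $N+1\le k$, the lemma gives
\[
\frac{\|a_m\|_3}{k^m}\le\frac A{2^m}\quad(0\le m\le N),\qquad\frac{\|a_{N+1}\|_3}{k^{N+1}}\le\frac{A^2}{2^N}\lesssim e^{-2\delta k}.
\]
Thus $|B^{(N)}|\le2A$ on $P_1\times P_3$, and $\sum_{m\le N}k^{-m-1}\|W_m\|_3\lesssim1$. The two terms on the right in Proposition~\ref{Identity} are now bounded by the two estimates in \eqref{CS}. Combining this with Proposition~\ref{Reproducing}, we get
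\begin{equation}\label{almost}
\big|u(x)-I[B^{(N)}]\big|\lesssim\varepsilon\|u\|,\qquad u\in H^0(M,L^k).
\end{equation}

Let $\kappa\in H^0(M,L^k)$ be the section with $u(x)=(u,\kappa)$ for all $u\in H^0(M,L^k)$, so that $\kappa(y)=\overline{K_k(x,y)}$ on $V$. Define a smooth section of $L^k$, supported in $P_3$, by
\[
\sigma(y)=\Big(\frac k\pi\Big)^n\chi(y)\,\overline{e^{k\psi(x,\bar y)}B^{(N)}(x,\bar y)} .
\]
Then $I[B^{(N)}]=(u,\sigma)=(u,\Pi_k\sigma)$. Taking $u=\kappa-\Pi_k\sigma$ in \eqref{almost} shows that $\|\kappa-\Pi_k\sigma\|\lesssim\varepsilon$. Next, $\sigma$ is the product of $\chi$ and a holomorphic function. So $\dbar\sigma$ is supported in $P_3\setminus P_2$, where
\[
|\dbar\sigma(y)|\,e^{-k\phi(y)/2}\lesssim k^ne^{k\phi(x)/2}e^{-kD(x,y)/2}\le\varepsilon .
\]
By \eqref{Hormander}, $\|\sigma-\Pi_k\sigma\|\lesssim\varepsilon$, and therefore $\|\kappa-\sigma\|\lesssim\varepsilon$.

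Finally, let $y\in P_1$. On the ball of radius $1/k$ about $y$, the function $\kappa-\sigma$ is holomorphic, and $k\phi$ differs from $k\phi(y)$ by a bounded amount. The mean value inequality on this ball gives
\[
|\kappa(y)-\sigma(y)|\lesssim k^ne^{k\phi(y)/2}\|\kappa-\sigma\|\lesssim k^{2n}e^{-2\delta k}e^{k\frac{\phi(x)+\phi(y)}2}.
\]
Since $\chi(y)=1$ and $k^{2n}e^{-\delta k}\lesssim1$, taking complex conjugates proves the theorem. \qed

\subsection{Proof of Theorems \ref{Complete} and \ref{Coefficients}}\label{SecLast}

Let now $k,N\ge1$ be arbitrary, and write $N_0=[k/(2A)]$ and $\tau_m=A^{m+1}m!/k^m$. The ratio $\tau_m/\tau_{m-1}=Am/k$ is at most $\frac12$ for $m\le N_0$ and greater than $\frac12$ for $m>N_0$. Hence $\sum_{N\le m\le N_0}\tau_m\le2\tau_N$ if $N\le N_0$, while $\sum_{N_0<m<N}\tau_m\le2^N\tau_N$ if $N>N_0$. In both cases, on $P_1\times P_1$,
\begin{equation}\label{truncation}
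\big|B^{(N_0)}-B^{(N-1)}\big|\le2^N\tau_N=A\,\frac{(2A)^NN!}{k^N}.
\end{equation}
In particular, the truncated sum in Theorem~\ref{Main} has the full series $\sum b_mk^{-m}$ as its asymptotic expansion.

The function $D$ is continuous on $\overline{P_1}\times\overline{P_1}$ and vanishes on the diagonal. So there is $\delta'>0$ such that $D(x,y)\le\delta$ whenever $x,y\in P_1$ and $d(x,y)\le\delta'$. For such points Theorem~\ref{Main} gives
\[
\Big|\Big(\frac\pi k\Big)^ne^{-k\psi(x,\bar y)}K_k(x,y)-B^{(N_0)}(x,\bar y)\Big|\lesssim e^{kD(x,y)/2-\delta k}\le e^{-\delta k/2}\le\frac{(2/\delta)^NN!}{k^N}.
\]
Adding \eqref{truncation} proves Theorem~\ref{Complete}.

For $y=x$, Theorem~\ref{Complete} is an expansion of the form \eqref{ZC} on $P_1$. The coefficients of such an expansion are unique, so the functions $b_m$ of \eqref{recursion} are holomorphic extensions of those in \eqref{ZC}. Theorem~\ref{Coefficients} now follows from Lemma~\ref{Estimate}. \qed

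\end{document}
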